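\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Black Hole in a Heat Bath:\\ A Sharp Condition for a Finite Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"akel\"a has shown, by means of a rate equation, that the mass of a black hole in a heat bath does not diverge if the horizon has a fixed number of constituents with an evenly spaced area spectrum. We replace this assumption by a sharp condition. We allow the number $N$ of the constituents to grow with the mass $M$, admit a class of spectra which includes that of loop quantum gravity, and follow the individual quantum jumps of the hole. The hole reaches equilibrium at every temperature if and only if $N=o(M/\ln M)$. Under this condition its mass stays finite with probability one, even if the hole carries spin and charge and the temperature varies in time. If $N$ grows as $M/\ln M$, the finite-time divergence returns at high temperatures. For a fixed $N$ we obtain the equilibrium mass with an error bound which is uniform in the temperature.
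\end{abstract}

\section{Introduction}

A Schwarzschild black hole which is colder than the radiation around it grows at an ever increasing rate. Its capture cross section is proportional to $M^2$, where $M$ is its mass, and the energy flux in a bath with temperature $T$ is proportional to $T^4$. A large hole therefore obeys
\begin{equation}\label{classical}
\frac{dM}{dt}=\gamma M^2T^4,\qquad M(t)=\frac{M_0}{1-\gamma T^4M_0t},
\end{equation}
with a constant $\gamma>0$, and its mass becomes infinite in a finite time. The observation goes back to Zel'dovich and Novikov \cite{ZN}. Barrau, Martineau and Renevey \cite{BMR} showed that the singularity survives when the Hawking radiation is included, and that in a contracting universe it occurs while the temperature is still finite. It also survives the inclusion of the exact greybody factors \cite{KBV}.

In Ref.~\cite{M22} M\"akel\"a proposed a quantum-mechanical remedy. He built the horizon out of a fixed, very large number $N$ of constituents with evenly spaced areas. The temperature of a heavy hole is then $T_{BH}\approx M/(2N)$, and the rate equation
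\begin{equation}\label{rate}
\frac{dM}{dt}=\gamma M^2\left(T^4-T_{BH}^4\right)
\end{equation}
stops the growth at $M\approx 2NT$. He conjectured that the spectrum of loop quantum gravity would lead to a similar conclusion. Related proposals include a heuristic change in the horizon radius inside a dense medium \cite{BMZ}, the use of the R\'enyi entropy \cite{CI}, and a bounded mass spectrum \cite{JM}. It is also well known that a canonical equilibrium can exist only if the entropy does not outgrow the mass \cite{Hag,Haw,CM}.

These results leave two questions open. First, a fixed $N$ is a drastic assumption, and one would like to know how much of it is needed. Second, a quantum black hole evolves by random jumps, whose rates are unbounded. A rate equation ignores the fluctuations, and a convergent partition function does not by itself prevent a jump process from reaching infinity in a finite time. A jump model of absorption and emission was studied in Ref.~\cite{PPY}, but there the total energy is finite, and no singularity can arise.

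In this paper we answer both questions. A hole with mass $M$ may have up to $N(M)$ excited constituents, and the number of the states of a constituent with area at most $x$ grows as $x^d$. We define a temperature $T_*$ by
\begin{equation}\label{Tstar}
\frac{1}{T_*}=d\,\eta,\qquad \eta:=\limsup_{M\to\infty}\frac{N(M)\ln M}{M}.
\end{equation}
For the model specified in Section 2 we prove the following.

\begin{enumerate}
\item[(i)] As long as the temperature of the bath stays below $T_*$, the mass is finite with probability one. At a constant $T<T_*$ the hole tends to equilibrium, whereas at a constant $T>T_*$ its mass runs away. Equilibrium is thus reached at all temperatures if and only if $N(M)=o(M/\ln M)$ (Sections 5 and 6).
\item[(ii)] If $N(M)=\lfloor \eta M/\ln M\rfloor$ for large $M$, with $\eta>0$, and the hole absorbs like a black body, then for $T>1/\eta$ its mass diverges in a finite time with probability one. For $d=1$ this locates the onset of the singularity exactly at $T_*$ (Section 7).
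\item[(iii)] For every fixed $N\ge1$ and every $T>0$ the mean equilibrium mass satisfies $|\langle M\rangle-2dNT|\le C\sqrt N$, where $C$ depends on the spectrum only (Section 4).
\end{enumerate}
The case of Ref.~\cite{M22} is that of a constant $N$ and $d=1$. Loop quantum gravity has $d=1$ or $d=2$, and so (i) and (iii) prove, in particular, the conjecture made there. Our units are such that $\hbar$, $G$, $k_B$ and the speed of light are equal to one.

\section{The Model}

We label the excited states of a constituent by $s=1,2,\dots$, and denote their areas, repeated according to degeneracy, by $0<\alpha_1\le\alpha_2\le\cdots$. Let $\nu(x)$ be the number of the states with $\alpha_s\le x$. We assume that
\begin{equation}\label{weyl}
\nu(x)=cx^d+\mathcal{O}(x^{d-1})\qquad(x\to\infty)
\end{equation}
for some $c>0$ and $d\ge1$. The spectrum $\alpha_s=s\alpha$ of Ref.~\cite{M22} has $d=1$. In loop quantum gravity the areas are proportional to $\sqrt{j(j+1)}$, where $j=\frac12,1,\dots$. This gives $d=1$ if every $j$ has the same degeneracy, and $d=2$ if the degeneracy is $2j+1$. Eq.~\eqref{weyl} implies that the spectrum has bounded gaps, because for a large constant $g$ the increment $cdg\,x^{d-1}$ of the main term exceeds the error terms at all large $x$. We may thus fix $g$ such that every interval $[x,x+g)$ with $x\ge0$ contains a level.

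As in Ref.~\cite{M22}, a state of the hole is an ordered list $i=(s_1,\dots,s_k)$ of $k\ge1$ excited states. Its area and mass are
\begin{equation}
A_i=\alpha_{s_1}+\cdots+\alpha_{s_k},\qquad M_i=\sqrt{\frac{A_i}{16\pi}}.
\end{equation}
The state is allowed if
\begin{equation}\label{cap}
k\le N(M_i),
\end{equation}
where $N$ is a non-decreasing function with values in $\{1,2,\dots,\infty\}$. Below any given mass there are only finitely many states.

We describe the interaction with the bath by a Markov process, in which the hole jumps from the state $i$ to the state $j$ at a rate $W_{ij}\ge0$. The occupation probabilities obey the master equation
\begin{equation}\label{master}
\frac{dp_j}{dt}=\sum_{i\ne j}\left(p_iW_{ij}-p_jW_{ji}\right).
\end{equation}
We make two assumptions about the rates. The first is \emph{detailed balance} at the temperature $T=1/\beta$ of the bath:
\begin{equation}\label{db}
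e^{-\beta M_i}W_{ij}=e^{-\beta M_j}W_{ji}.
\end{equation}
This is Einstein's relation, which was applied to black holes in Ref.~\cite{BM}. A boson with energy $\omega$ is absorbed at a rate proportional to $\bar n=(e^{\beta\omega}-1)^{-1}$, and the reverse transition occurs at a rate proportional to $1+\bar n$, with the same coefficient. The spontaneous part of the latter rate describes the Hawking radiation.

The second assumption is that the \emph{absorbed power} grows at most polynomially:
\begin{equation}\label{power}
P_i:=\sum_{j:\,M_j>M_i}W_{ij}(M_j-M_i)\le B(1+M_i)^\xi
\end{equation}
for some constants $B$ and $\xi$. Eq.~\eqref{classical} corresponds to $\xi=2$, but any cross section bounded by a polynomial in $M$ and $\omega$ is admissible. We need neither geometrical optics nor a temperature of the hole itself.

The bath may change in time. In that case $\beta(t)$ is taken to be continuously differentiable and the rates continuous, with $B$ and $\xi$ fixed on every compact time interval. By a \emph{stationary} bath we mean that the temperature and the rates are constant, and that every state can be reached from every other one.

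By Eq.~\eqref{power} the total jump rate out of each state is finite. The process is therefore well defined up to the first time $\tau_R$ at which the mass exceeds a given value $R$. We put
\begin{equation}
\zeta:=\lim_{R\to\infty}\tau_R,
\end{equation}
and say that the mass has a \emph{singularity} if $\zeta<\infty$.

\section{Phase Transition and the Hawking Temperature}

We first check that the general spectrum retains the Hawking effect. In this section and the next one $N$ is a finite constant. For $\lambda>0$ we define
\begin{equation}
y(\lambda):=\sum_s e^{-\lambda\alpha_s},\qquad u(\lambda):=-\frac{y'(\lambda)}{y(\lambda)},\qquad h(\lambda):=\lambda u(\lambda).
\end{equation}
Integrating by parts and using Eq.~\eqref{weyl} we get, when $\lambda\to0$:
\begin{align}
y(\lambda)&=\lambda\int_0^\infty\nu(x)e^{-\lambda x}\,dx=c\,\Gamma(d+1)\lambda^{-d}\,[1+\mathcal{O}(\lambda)],\label{yasym}\\
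-\lambda y'(\lambda)&=\lambda\int_0^\infty\nu(x)(\lambda x-1)e^{-\lambda x}\,dx=cd\,\Gamma(d+1)\lambda^{-d}\,[1+\mathcal{O}(\lambda)].
\end{align}
So $h(\lambda)=d+\mathcal{O}(\lambda)$ for small $\lambda$. The mean area $u(\lambda)$ of an excited constituent is a decreasing function, and hence bounded for $\lambda$ away from zero. It follows that there is a constant $C_0$ such that
\begin{equation}\label{hbound}
|h(\lambda)-d|\le C_0\lambda\qquad\text{for all }\lambda>0.
\end{equation}

The rest of this section uses the large-$N$ approximation of Refs.~\cite{M22,M16}, and the later proofs do not depend on it. An observer with proper acceleration $a$ on the stretched horizon assigns to the hole the energy $aA/(8\pi)$. At the local temperature $T_{loc}$ the Boltzmann factor is $e^{-\lambda A}$ with $\lambda=a/(8\pi T_{loc})$, and the partition function is $y+y^2+\cdots+y^N$. The equation $y(\lambda_C)=1$ has exactly one solution. When $\lambda>\lambda_C$, the mean number of the excited constituents stays bounded as $N\to\infty$. When $\lambda<\lambda_C$, it is $N-\mathcal{O}(1)$, and $A\approx Nu(\lambda)$. This is the phase transition found for loop quantum gravity in Ref.~\cite{M16}.

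Close to the horizon $a\approx(1-2M/r)^{-1/2}/(4M)$, and the redshifted temperature is
\begin{equation}\label{TBH}
T_{BH}=\frac{1}{32\pi M\lambda}.
\end{equation}
If the overall scale of the areas is chosen so that $\lambda_C=1/4$, the hole has the Hawking temperature $1/(8\pi M)$ throughout the transition, which ends at the mass $M_C=\sqrt{Nu(\lambda_C)/(16\pi)}$. For $M>M_C$ we have $16\pi M^2=Nu(\lambda)$ with $\lambda<1/4$, and
\begin{equation}
T_{BH}=\frac{M}{2Nh(\lambda)}\ge\frac{M}{2N(d+C_0/4)}.
\end{equation}
The right hand side of Eq.~\eqref{rate} is therefore negative for large $M$. At the level of the rate equation, the mass is bounded for every spectrum of the form \eqref{weyl}.

\section{Equilibrium Mass vs. Temperature}

We now drop the large-$N$ approximation. The equilibrium distribution of Eq.~\eqref{master} is $e^{-\beta M_i}/Z(\beta)$, where
\begin{equation}
Z(\beta):=\sum_i e^{-\beta M_i}.
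\end{equation}
The mass is not additive over the constituents, but we may use the identity
\begin{equation}\label{sub}
e^{-\beta M_i}=\int_0^\infty\rho(\lambda)e^{-\lambda A_i}\,d\lambda,\qquad
\rho(\lambda):=\frac{\beta}{8\pi}\lambda^{-3/2}\exp\left(-\frac{\beta^2}{64\pi\lambda}\right).
\end{equation}
This classical Laplace transform was applied to evenly spaced black hole spectra by Kastrup \cite{Kas}. Setting the area to zero shows that $\rho$ is a probability density. We obtain
\begin{equation}
Z(\beta)=\sum_{k=1}^N Z_k,\qquad Z_k:=\int_0^\infty\rho(\lambda)\,y(\lambda)^k\,d\lambda,
\end{equation}
which is finite by Eq.~\eqref{yasym}.

Let us regard $\rho(\lambda)e^{-\lambda A_i}/Z$ as a joint distribution of $i$ and $\lambda$, and compute $\langle\lambda A\rangle$ in two ways. Differentiation of Eq.~\eqref{sub} with respect to the area shows that, for a given $i$, the mean of $\lambda$ is $\beta/(32\pi M_i)$. Hence $\langle\lambda A\rangle=\beta\langle M\rangle/2$. For given $k$ and $\lambda$, on the other hand, the mean of $A$ is $ku(\lambda)$. So we have the exact relation
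\begin{equation}
\langle M\rangle=2T\langle k\,h(\lambda)\rangle.
\end{equation}
Using Eq.~\eqref{hbound} and the inequality $16\pi M^2\ge k\alpha_1$ we find:
\begin{equation}\label{step1}
\big|\langle M\rangle-2dT\langle k\rangle\big|\le2TC_0\langle k\lambda\rangle
=\frac{C_0}{16\pi}\left\langle\frac{k}{M}\right\rangle\le C_0\sqrt{\frac{N}{16\pi\alpha_1}}.
\end{equation}

It remains to compare $\langle k\rangle$ with $N$. Denote $v:=Z_N^{1/N}$. Since $\rho$ is a probability density, H\"older's inequality gives $Z_k\le v^k$, and therefore
\begin{equation}
\Prob(k=N-l)\le\frac{Z_{N-l}}{Z_N}\le v^{-l}.
\end{equation}
Put $x:=16\pi NT^2$. There are $\nu(x)^N$ states with $N$ excited constituents whose areas are all at most $x$, and each of these states has $\beta M_i\le N$. Thus $v\ge\nu(x)/e$. Choose $x_0$ such that $\nu(x)\ge\max(2e,cx/2)$ whenever $x\ge x_0$. For $x\ge x_0$ we have $v\ge2$, and
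\begin{equation}
T(N-\langle k\rangle)\le T\sum_{l=1}^\infty lv^{-l}\le\frac{4T}{v}\le\frac{8eT}{cx}\le\frac{8e}{c\sqrt{16\pi Nx_0}}.
\end{equation}
For $x<x_0$ we simply have $T(N-\langle k\rangle)\le NT\le\sqrt{Nx_0/(16\pi)}$. Combining these bounds with Eq.~\eqref{step1} we conclude that \emph{there is a constant $C$, depending on the spectrum only, such that}
\begin{equation}\label{mass}
\big|\langle M\rangle-2dNT\big|\le C\sqrt N\qquad\text{\emph{for all} }N\ge1\text{ \emph{and} }T>0.
\end{equation}

The relative error is small when $NT^2\gg1$. For the spectrum of Ref.~\cite{M22} one has $h=\alpha\lambda/(1-e^{-\alpha\lambda})$, which lies between $1$ and $1+\alpha\lambda$. We may then take $C_0=\alpha=4\ln2$, and Eq.~\eqref{step1} gives $\langle M\rangle\le2NT+\sqrt{N\ln(2)/(4\pi)}$. For loop quantum gravity with the degeneracy $2j+1$ the leading term is $4NT$.

Because Eq.~\eqref{mass} holds at all temperatures, it also controls the fluctuations. Integrating $\langle M\rangle=-\partial\ln Z/\partial\beta$ we get, for any $z<\beta$:
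\begin{equation}
\ln\langle e^{zM}\rangle=\ln\frac{Z(\beta-z)}{Z(\beta)}\le-2dN\ln(1-zT)+C\sqrt N\,|z|.
\end{equation}
For $0<\epsilon<1$ we apply Markov's inequality with $zT=\pm\epsilon/(1\pm\epsilon)$. The two tails are bounded by $\exp\{2dN[\ln(1\pm\epsilon)\mp\epsilon]\}$. Since $\ln(1\pm\epsilon)\mp\epsilon\le-\epsilon^2/4$, we have
\begin{equation}\label{tail}
\Prob\left(|M-2dNT|\ge2\epsilon dNT+C\sqrt N\right)\le2e^{-dN\epsilon^2/2}.
\end{equation}

\section{Limiting Temperature}

From now on $N$ may depend on the mass. Let $\Omega(M)$ be the number of the states with mass at most $M$, and define
\begin{equation}
\sigma:=\limsup_{M\to\infty}\frac{\ln\Omega(M)}{M}.
\end{equation}
For every $M$ we have
\begin{equation}
\Omega(M)e^{-\beta M}\le Z(\beta)\le\sum_{n=0}^\infty\Omega(n+1)e^{-\beta n}.
\end{equation}
So $Z(\beta)$ is finite for $\beta>\sigma$ and infinite for $\beta<\sigma$, which means that $1/\sigma$ is a limiting temperature in the sense of Hagedorn \cite{Hag}. We shall now compute it.

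A state with mass at most $M$ has $k\le N(M)$ and $A_i\le16\pi M^2$. For any $\lambda>0$, therefore,
\begin{equation}\label{upper}
\Omega(M)\le e^{16\pi\lambda M^2}\sum_{k=1}^{N(M)}y(\lambda)^k.
\end{equation}
We choose $\lambda=1/(M\ln M)$. Then $\ln y=(d+o(1))\ln M$ by Eq.~\eqref{yasym}, and
\begin{equation}
\ln\Omega(M)\le\frac{16\pi M}{\ln M}+(d+o(1))N(M)\ln M.
\end{equation}
Hence $\sigma\le d\eta$, with $\eta$ as in Eq.~\eqref{Tstar}.

For the opposite inequality we fix a number $\eta_0>0$, and for large $M$ we put $k:=\min\{N(M),\lfloor\eta_0M/\ln M\rfloor\}$. Consider the lists whose first $k-1$ areas are at most $M$, and whose last entry is a fixed level in $[16\pi M^2,16\pi M^2+g)$. There are $\nu(M)^{k-1}$ such lists. Their masses are at least $M$, so they satisfy Eq.~\eqref{cap}. Their areas are at most $16\pi M^2+g+\eta_0M^2/\ln M$, so their masses do not exceed some $M'=(1+o(1))M$. It follows that
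\begin{equation}
\ln\Omega(M')\ge(k-1)(d+o(1))\ln M,
\end{equation}
and $\sigma\ge d\min(\eta,\eta_0)$. Since $\eta_0$ is arbitrary,
\begin{equation}\label{sigma}
\sigma=d\,\eta.
\end{equation}
In other words, \emph{the limiting temperature is the $T_*$ of Eq.~\eqref{Tstar}, and it is infinite if and only if $N(M)=o(M/\ln M)$.}

Rotation and charge do not change this result. Let us attach to each list a quantized charge $Q$ and angular momentum quantum numbers $J$ and $J_z$, and define the mass by the Christodoulou--Ruffini formula \cite{CR}
\begin{equation}
M^2=\left(M_{ir}+\frac{Q^2}{4M_{ir}}\right)^2+\frac{J^2}{4M_{ir}^2},\qquad M_{ir}:=\sqrt{\frac{A}{16\pi}}.
\end{equation}
Then $A\le16\pi M^2$, $|Q|\le M$ and $J\le M^2$. The bound \eqref{upper} acquires only a factor $\mathcal{O}(M^5)$, while the states with $Q=J=0$ give the same lower bound as before. Eq.~\eqref{db} remains the appropriate condition for a neutral, non-rotating bath.

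For a fixed $N$ we may even dispense with Eq.~\eqref{weyl}. With $A=16\pi M^2$ we have $\nu(A)\le\Omega(M)\le N\nu(A)^N$. The limiting temperature $T_*=1/\sigma$ is therefore infinite if and only if $\ln\nu(x)=o(\sqrt x)$.

\section{Black Hole in a Heat Bath}

We are now ready to follow the hole in time. It starts from a state with mass $M_0$, and we suppose that $T(t)<T_*$ for $0\le t\le t_1$. We shall construct a norm of the probability distribution which never increases. Norms with a time-dependent exponent are familiar from hypercontractivity and simulated annealing \cite{Gross,HS}. Our exponent decreases, and for this reason no Sobolev inequality is needed.

Choose $\beta_0$ such that $\sigma<\beta_0<\beta(t)$ on $[0,t_1]$. Then $\mu_i:=e^{-\beta_0M_i}/Z(\beta_0)$ is a probability distribution. We denote $\delta(t):=\beta(t)-\beta_0>0$ and define
\begin{equation}
w(t):=\frac12\exp\left[-\int_0^t\max\Big(\frac{\dot\delta}{\delta},0\Big)dt'\right],\qquad
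\theta:=w\delta,\qquad q:=\frac{1}{1-w}.
\end{equation}
We have $\theta>0$ and $1<q\le2$, and both $\theta$ and $q$ are non-increasing functions of $t$.

Fix $R>M_0$, and let $p_i(t)$ be the probability that $\tau_R>t$ and the hole is in the state $i$ at the time $t$. It vanishes for $M_i>R$. For the finitely many remaining states
\begin{equation}\label{killed}
\dot p_j=\sum_{i:\,M_i\le R}(p_iW_{ij}-p_jW_{ji})-\kappa_jp_j,\qquad \kappa_j:=\sum_{l:\,M_l>R}W_{jl}\ge0.
\end{equation}
Consider the quantity
\begin{equation}
H:=\left[\sum_i\mu_i\left(\frac{p_ie^{\theta M_i}}{\mu_i}\right)^q\right]^{1/q}
\end{equation}
as a function of $\theta$, $q$ and the $p_i$. It is non-decreasing in $\theta$. It is also non-decreasing in $q$, being an $L^q$ norm with respect to a probability distribution. The changes in $\theta$ and $q$ thus make non-positive contributions to $dH/dt$.

To find the contribution of the $\dot p_j$ we note that $q\theta=(q-1)\delta$. With $f_i:=p_ie^{\beta M_i}$ this gives
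\begin{equation}
H^q=Z(\beta_0)^{q-1}\sum_ie^{-\beta M_i}f_i^{\,q}.
\end{equation}
The contribution is therefore a positive multiple of $\sum_jf_j^{q-1}\dot p_j$. By Eqs.~\eqref{db} and \eqref{killed},
\begin{equation}
\begin{split}
\sum_jf_j^{q-1}\dot p_j=&-\frac12\sum_{i,j}e^{-\beta M_i}W_{ij}(f_i-f_j)\left(f_i^{q-1}-f_j^{q-1}\right)\\
&-\sum_j\kappa_jp_jf_j^{q-1}\le0,
\end{split}
\end{equation}
where all sums run over the states with mass at most $R$. So $dH/dt\le0$. The $L^1$ norm does not exceed the $L^q$ norm, and $q(0)=2$. We obtain
\begin{equation}\label{moment}
\sum_ip_i(t)e^{\theta(t)M_i}\le H(t)\le H(0)=\sqrt{Z(\beta_0)\,e^{\beta(0)M_0}}.
\end{equation}
This bound does not depend on $R$.

If $\tau_R\le t_1$, the upward jumps of the mass, up to and including the one at $\tau_R$, add up to more than $R-M_0$. The expected sum of the upward jumps up to the time $\min(\tau_R,t_1)$ is $\int_0^{t_1}\sum_ip_iP_i\,dt$. Using Eqs.~\eqref{power} and \eqref{moment}, and the fact that $\theta(t)\ge\theta(t_1)$, we find:
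\begin{equation}
\Prob(\tau_R\le t_1)\le\frac{t_1B\,H(0)}{R-M_0}\,\max_{M\ge0}\left[(1+M)^\xi e^{-\theta(t_1)M}\right].
\end{equation}
The right hand side vanishes as $R\to\infty$. Taking the same limit in Eq.~\eqref{moment}, by monotone convergence, we arrive at our main result: \emph{If $T(t)<T_*$ for $0\le t\le t_1$, then with probability one the mass has no singularity in this interval, and}
\begin{equation}\label{main}
\left\langle e^{\theta(t)M(t)}\right\rangle\le\sqrt{Z(\beta_0)\,e^{\beta(0)M_0}}.
\end{equation}

When $N(M)=o(M/\ln M)$, the condition on the temperature is empty. In a contracting universe, for instance, the mass cannot diverge before the temperature does, in contrast to the behavior found in Ref.~\cite{BMR}. The proof used only Eqs.~\eqref{db} and \eqref{power} and the finiteness of $Z(\beta_0)$. It therefore covers the rotating and charged holes of Section 5. It also covers any counting with fewer states, such as one where the constituents are indistinguishable.

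Suppose next that the bath is stationary. If $T<T_*$, then $\theta=(\beta-\beta_0)/2$ is a constant, and Jensen's inequality turns Eq.~\eqref{main} into a bound valid for all times:
\begin{equation}
\langle M(t)\rangle\le\frac{\beta M_0+\ln Z(\beta_0)}{\beta-\beta_0}.
\end{equation}
For the late-time behavior we use two standard facts about irreducible Markov chains \cite{Nor,And}. First, if the chain does not explode and has an invariant probability distribution, it converges to that distribution. Second, if the chain has an invariant measure with infinite total weight, it is not positive recurrent, and the probability of each state tends to zero. In our case $e^{-\beta M_i}$ is an invariant measure by Eq.~\eqref{db}, and its total weight is $Z(\beta)$. So we find that \emph{in a stationary bath}
\begin{align}
\lim_{t\to\infty}\Prob(\text{the state at }t\text{ is }i)&=\frac{e^{-\beta M_i}}{Z(\beta)},&&\text{\emph{if} }T<T_*,\\
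\lim_{t\to\infty}\Prob(t<\zeta\text{ and }M(t)\le R)&=0\ \text{ \emph{for every} }R,&&\text{\emph{if} }T>T_*.\label{runaway}
\end{align}
In the first case all moments of the mass converge as well, since Eq.~\eqref{main} holds uniformly in time. For a fixed $N$, Eqs.~\eqref{mass} and \eqref{tail} thus describe the final mass of the hole, whatever its initial state.

\section{Return of the Singularity}

Eq.~\eqref{runaway} does not tell whether the runaway takes a finite time. To decide this we need a lower bound for the absorption. We consider a stationary bath and a Schwarzschild hole, and divide the states into cells $n\Delta\le M_i<(n+1)\Delta$ with a fixed width $\Delta>0$. Empty cells are ignored. There are only finitely many of them, because the spectrum has bounded gaps. The sum of $e^{-\beta M_i}$ over the cell $n$ is denoted by $\Pi_n$.

We say that the hole \emph{absorbs like a black body} if the total rate from a state in the cell $n$ into another cell $m$ is a number $K_{nm}$ independent of that state, and
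\begin{equation}\label{bb}
K_{nm}\ge K_0\,n^2e^{-\beta\Delta(m-n)}\qquad(m>n)
\end{equation}
for some $K_0>0$. The cell index is then a Markov chain, and $\Pi_nK_{nm}=\Pi_mK_{mn}$. The capture of thermal photons with the cross section $27\pi M^2$ provides an example. For $i$ in the cell $n$ and $j$ in a cell $m>n$ we put
\begin{equation}
W_{ij}=K_{nm}\frac{e^{-\beta M_j}}{\Pi_m},\qquad
K_{nm}=\frac{27}{\pi}\left(n+\tfrac12\right)^2\Delta^2\int_{(m-n-\frac12)\Delta}^{(m-n+\frac12)\Delta}\frac{\omega^2\,d\omega}{e^{\beta\omega}-1},
\end{equation}
and fix $W_{ji}$ by Eq.~\eqref{db}. These rates meet the above definition, and they satisfy Eq.~\eqref{power} with $\xi=2$.

Suppose now that there is a number $L$ with $0<L<T$ such that
\begin{equation}\label{growth}
N(M+L\ln M)\ge N(M)+1\qquad\text{for all large }M.
\end{equation}
For large $n$ we define
\begin{equation}
n':=n+1+\left\lceil\frac{L}{\Delta}\ln[(n+1)\Delta]\right\rceil.
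\end{equation}
Take any state in the cell $n$, and append to its list one more constituent so that the new mass lies in the cell $n'$. The new state is allowed by Eq.~\eqref{growth}. The added area may lie anywhere in an interval of length $16\pi\Delta^2(2n'+1)$, which contains at least $\lfloor32\pi\Delta^2n/g\rfloor$ levels. Different original states or different added levels give different lists, and the mass increases by at most $L\ln n+\mathcal{O}(1)$. Since $\beta L<1$, there are positive constants $c_1$, $c_2$ and $n_*$ such that
\begin{equation}\label{ladder}
\Pi_{n'}\ge c_1n^{1-\beta L}\,\Pi_n\ge2\Pi_n,\qquad K_{nn'}\ge c_2n^{2-\beta L}\qquad(n\ge n_*).
\end{equation}

We estimate the time spent in the cell $n$ by the usual effective-resistance argument \cite{LP}. Stop the process when the cell index first exceeds some $n_{max}\ge n$. Let $G(m)$ be the mean time spent in the cell $n$ before stopping, when the process starts from the cell $m$. Then $G(m)=0$ for $m>n_{max}$, and $G(m)\le G(n)<\infty$ by the Markov property and irreducibility. For $m\le n_{max}$, conditioning on the first jump gives
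\begin{equation}
\sum_lK_{ml}[G(m)-G(l)]=\begin{cases}1,&m=n,\\0,&m\ne n.\end{cases}
\end{equation}
Multiplying by $\Pi_mG(m)$ and summing over $m$ we get:
\begin{equation}\label{energy}
\Pi_nG(n)=\sum_{m<l}\Pi_mK_{ml}[G(m)-G(l)]^2.
\end{equation}
For $n\ge n_*$ consider the sequence $n_0=n$, $n_{r+1}=n_r'$. We write $G(n)$ as the sum of the differences $G(n_r)-G(n_{r+1})$. The Cauchy--Schwarz inequality and Eq.~\eqref{energy} imply
\begin{equation}
G(n)^2\le\Pi_nG(n)\sum_{r=0}^\infty\frac{1}{\Pi_{n_r}K_{n_rn_{r+1}}}.
\end{equation}
According to Eq.~\eqref{ladder}, $\Pi_{n_r}\ge2^r\Pi_n$ and $K_{n_rn_{r+1}}\ge c_2n^{2-\beta L}$. Therefore
\begin{equation}
G(n)\le\frac{2}{c_2}\,n^{\beta L-2}.
\end{equation}
For each of the finitely many cells with $n<n_*$ we begin the sequence with a self-avoiding path of allowed jumps, which ends as soon as it reaches an index at least $n_*$. The same argument then gives a finite bound for $G(n)$.

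None of these bounds depends on $n_{max}$. Letting $n_{max}\to\infty$ and summing over the cells we obtain, for every initial state:
\begin{equation}
\langle\zeta\rangle\le\text{const}+\frac{2}{c_2}\sum_{n\ge n_*}n^{\beta L-2}<\infty.
\end{equation}
A finite mean occupation time also means that each cell is visited only finitely often, and so $M(t)\to\infty$ as $t\to\zeta$. We have shown that \emph{if the hole absorbs like a black body and Eq.~\eqref{growth} holds for some $L<T$, then with probability one its mass diverges in a finite time.}

If $N(M)=\lfloor\eta M/\ln M\rfloor$ for large $M$, then Eq.~\eqref{growth} holds for every $L>1/\eta$, because the increment of $\eta M/\ln M$ tends to $\eta L$. The singularity thus occurs whenever $T>1/\eta$, however small $\eta>0$ may be. For $d=1$ we have $T_*=1/\eta$, and together with Section 6 we get:
\begin{equation}
\Prob(\zeta<\infty)=\begin{cases}0,&T<T_*,\\1,&T>T_*.\end{cases}
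\end{equation}
If the number of the constituents is unrestricted, a constituent may always be appended. The argument then applies with any $L>0$, and the singularity occurs at every temperature.

\section{Concluding Remarks}

We have found how fast the number of the constituents of the horizon may grow, if a black hole is to reach equilibrium with every heat bath. The number need not be fixed, as it was in Ref.~\cite{M22}. The necessary and sufficient condition is $N=o(M/\ln M)$ or, in terms of the horizon area, $N=o(\sqrt A/\ln A)$. This condition excludes the mass singularity for all rates obeying Eqs.~\eqref{db} and \eqref{power}, and it cannot be relaxed to $N=\mathcal{O}(M/\ln M)$. Discreteness of the area alone does not remove the singularity. The spectrum enters the limiting temperature and the leading equilibrium mass $2dNT$ only through the exponent $d$.

Our results are statements about the master equation \eqref{master}. It neglects quantum coherences and, like Eqs.~\eqref{classical} and \eqref{rate}, the gravitational field of the bath. Near the hole the latter is negligible when $MT^2\ll1$. For a fixed $N$ the equilibrium mass meets this requirement, with a small relative error in Eq.~\eqref{mass}, in the range $N^{-1/2}\ll T\ll N^{-1/3}$.

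Two cases remain undecided. We have not treated the borderline temperature $T=T_*$. Also, when $d>1$ and $N=\lfloor\eta M/\ln M\rfloor$, the mass runs away for $1/(d\eta)<T\le1/\eta$, but we have not determined whether it does so in a finite time.

\begin{thebibliography}{99}

\bibitem{ZN} Ya. B. Zel'dovich and I. D. Novikov, Sov. Astron. {\bf 10}, 602 (1967).

\bibitem{BMR} A. Barrau, K. Martineau and C. Renevey, Phys. Rev. D {\bf 106}, 023509 (2022), arXiv:2203.13297.

\bibitem{KBV} D. Kranas, E. Bougioukoglou and V. Vennin, \emph{Black Holes in Thermal Environments: From Primordial to Supermassive}, arXiv:2612.03606.

\bibitem{M22} J. M\"akel\"a, \emph{Black Hole in a Heat Bath}, arXiv:2206.07547.

\bibitem{BMZ} A. Barrau, K. Martineau and H. Zelgoum, \emph{Black holes in a dense infinite medium: a toy-model regularizing the Schwarzschild metric}, arXiv:2511.01326.

\bibitem{CI} V. G. Czinner and H. Iguchi, \emph{R\'enyi entropy and the thermodynamic stability of black holes}, arXiv:1511.06963.

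\bibitem{JM} S. Jalalzadeh and H. Moradpour, \emph{Finite Hilbert space and maximum mass of Schwarzschild black holes from a Generalized Uncertainty Principle}, arXiv:2604.08953.

\bibitem{Hag} R. Hagedorn, Nuovo Cimento Suppl. {\bf 3}, 147 (1965).

\bibitem{Haw} S. W. Hawking, Phys. Rev. D {\bf 13}, 191 (1976).

\bibitem{CM} A. Chatterjee and P. Majumdar, \emph{Universal criterion for black hole stability}, arXiv:gr-qc/0504064.

\bibitem{PPY} E. Pechersky, S. Pirogov and A. Yambartsev, \emph{Hawking-Penrose Black Hole Model. Large Emission Regime}, arXiv:1906.08309.

\bibitem{BM} J. D. Bekenstein and A. Meisels, Phys. Rev. D {\bf 15}, 2775 (1977).

\bibitem{M16} J. M\"akel\"a, \emph{Phase Transition in Loop Quantum Gravity}, arXiv:1604.01393.

\bibitem{Kas} H. A. Kastrup, Phys. Lett. B {\bf 413}, 267 (1997), arXiv:gr-qc/9707009.

\bibitem{CR} D. Christodoulou and R. Ruffini, Phys. Rev. D {\bf 4}, 3552 (1971).

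\bibitem{Gross} L. Gross, Amer. J. Math. {\bf 97}, 1061 (1975).

\bibitem{HS} R. Holley and D. Stroock, Commun. Math. Phys. {\bf 115}, 553 (1988).

\bibitem{Nor} J. R. Norris, \emph{Markov Chains} (Cambridge University Press, Cambridge, 1997), Sections 3.4--3.6.

\bibitem{And} W. J. Anderson, \emph{Continuous-Time Markov Chains} (Springer, New York, 1991), Chapter 5.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks} (Cambridge University Press, New York, 2016), Chapter 2.

\end{thebibliography}

\end{document}
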